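\documentclass[aps,prl,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cE}{\mathcal E}
\begin{document}
\title{On the entanglement of synchronized open systems in the classical limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two spins brought to synchronization by an arbitrary polynomial jump
operator. In the classical limit, the distillable entanglement produced from a
classical ensemble is given exactly by the Jacobian of the classical
synchronization map. It is positive precisely where this map reverses
orientation. For Vol's model with any number of spins, all stationary states
except the fully polarized one are distillable. For many qubits relaxing from
the maximally mixed state, the entanglement between the two halves tends to an
explicit constant.
\end{abstract}
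\maketitle

\emph{Entanglement} is absent from classical mechanics, yet one may ask which
property of a classical motion forces it on the corresponding quantum system.
For open systems Vol \cite{vol} proposed \emph{synchronization}. In the two
qubit quantization of a phase locking model, all stationary states but one were
found nonseparable, and a similar relationship was conjectured in general. The
question has since been examined for particular oscillators and spins
\cite{sync} and for closed systems \cite{witthaut}. Vol's model also describes
collective decay, whose dark states are a known source of entanglement
\cite{dark,hama}. Exact amounts are known for mixtures of definite total spin
\cite{su2}, and the largest amount is known when one subsystem is small
\cite{jian}. These results concern special models and give no formula in terms
of the classical dynamics.

Our aim is to find such a formula for two spins and an \emph{arbitrary}
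polynomial jump operator. We first extend the theorem of Ref.~\cite{vol} to all
numbers and sizes of spins (statement A). We then prove an optimal lower bound
on the entanglement of synchronized states (B). The main result (C) is that
the relaxation of a classical ensemble produces exactly this amount. Finally
we evaluate it for the stationary states of Vol's model (D).

Take two classical spins $\mathbf l_A,\mathbf l_B$ of fixed lengths
$l_A,l_B>0$. Their phase space is a product of two spheres, with points $\xi$
and normalized area measure $d\xi$. The Poisson bracket is the sum of the
brackets $\{\,,\}_A$ and $\{\,,\}_B$, each with $\{l_x,l_y\}=l_z$. Let $r$ be
any complex polynomial in the six spin components, and let observables evolve
by
\begin{equation}
\dot g=i\bar r\{g,r\}-ir\{g,\bar r\}. \label{flow}
\end{equation}
This is the dissipative flow used in Ref.~\cite{vol}. It gives
\begin{equation}
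\dot r=-\kappa r,\qquad \kappa=\kappa_A+\kappa_B,\qquad
\kappa_k=i\{r,\bar r\}_k\in\mathbb R .
\end{equation}
Thus $\Sigma=\{r=0,\ \kappa>0\}$ is an attracting surface of fixed points. Let
$\mathcal B$ be the set of points $\xi$ whose trajectory tends to a point
$\xi_\infty\in\Sigma$. The velocity is $O(|r|)$, so $\mathcal B$ is open and
the convergence is exponential, uniformly on its compact subsets.

Where $\kappa_B\ne0$, the surface $\Sigma$ is locally a graph
$\mathbf l_B=F(\mathbf l_A)$. This is synchronization in the generalized sense
\cite{rulkov}. In canonical coordinates
$\kappa_k=2\,\partial(\mathrm{Re}\,r,\mathrm{Im}\,r)/\partial(q_k,p_k)$, so the
Jacobian of $F$ is $\Delta=\kappa_A/\kappa_B$. With $\ln_+x=\max(0,\ln x)$, we
define on $\Sigma$
\begin{equation}
\cE=\ln_+\frac{\max(\kappa_A,\kappa_B)}{\kappa}=
\begin{cases}
0,&\kappa_A\kappa_B\ge0,\\
-\ln\left(1-\min(|\Delta|,|\Delta|^{-1})\right),&\Delta<0 .
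\end{cases} \label{E}
\end{equation}

Vol's model has $r=l_z-il_y$ with $\mathbf l=\mathbf l_A+\mathbf l_B$. Then
$\dot l_x=2|r|^2$, $\kappa_k=2l_{k,x}$, and $l=|\mathbf l|$ is conserved.
Outside a null set of initial points, $\mathbf l$ turns to the positive $x$
axis and the transverse components of the two spins lock in antiphase. At the
end $l_{A,x}=(l^2+l_A^2-l_B^2)/2l$, whence
\begin{equation}
\cE(\xi_\infty)=\ln_+\frac{l^2+|l_A^2-l_B^2|}{2l^2}. \label{EVol}
\end{equation}
This is positive exactly when the shorter spin ends up inverted.

To quantize, take spins $\mathbf J_k$ of size $j_k=sl_k+O(1)$ and dimension
$D_k=2j_k+1$. The classical limit is $s\to\infty$. For a polynomial $g$, let
$\hat g$ be the same polynomial in $\mathbf J_k/s$, in any fixed ordering. With
$R=\hat r$, the quantum model is
\begin{equation}
\dot\rho=\mathcal L\rho=s\mathcal D[R]\rho,\qquad
\mathcal D[R]\rho=2R\rho R^\dagger-R^\dagger R\rho-\rho R^\dagger R .
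\label{lind}
\end{equation}
States $\rho_s$ have \emph{classical limit} $\mu$ if
$\Tr\rho_s\hat g\to\int g\,d\mu$ for all polynomials $g$.

We measure entanglement in nats, by the distillable entanglement $E_D$ and the
relative entropy of entanglement
$E_R(\rho)=\min_\sigma\Tr\rho(\ln\rho-\ln\sigma)$, where $\sigma$ is
separable. The following facts are standard \cite{dw,key,winter}. First,
\begin{equation}
I(\rho):=\max\{0,\,S(\rho_A)-S(\rho),\,S(\rho_B)-S(\rho)\}\le E_D(\rho)
\le E_R(\rho), \label{chain}
\end{equation}
and the distillable secret key lies between $E_D$ and $E_R$. Second, local
measurements do not increase $E_D$ on average, and $E_R$ is convex. Third, a
change $\delta$ of the state in trace norm changes $I$ and $E_R$ by at most
$C(\delta\ln s+\sqrt\delta)$. We refer to the last fact as continuity.

We begin with Vol's model at finite size. Here $\mathbf J$ may be the sum of
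any number of arbitrary spins, and $R=(J_z-iJ_y)/s$ raises $J_x$. Since
$d\langle J_x\rangle/dt=2s\langle R^\dagger R\rangle$, a state is stationary if
and only if $R\rho=0$. Also $\int_0^\infty\langle R^\dagger R\rangle dt<\infty$,
so every trajectory has a stationary limit point. It converges to this point
because the evolution contracts the trace norm.

\textbf{A.} \emph{Divide the spins into any two groups, so that $R=R_A+R_B$. A
stationary state either satisfies $R_A\rho=R_B\rho=0$, or one copy of it can be
locally filtered to an entangled two qubit state. Hence every stationary state
other than the fully polarized one is distillable between some spin and the
rest.}

Indeed, $R_A^m\rho=(-R_B)^m\rho$ for all $m$. Suppose $R_A\rho\neq0$. Since
$R_A$ is nilpotent, there is a largest $m\ge1$ with $R_A^m\rho\ne0$. For
$X=R_A^m$ and $Y=(-R_B)^m$ we have $X\rho=Y\rho\ne0$ and $XY\rho=0$. Choose a
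product vector with $\langle u,v|X\rho\ne0$, and apply the filters
$|0\rangle\langle u|+|1\rangle\langle u|X$ and
$|0\rangle\langle v|+|1\rangle\langle v|Y$. The resulting matrix has
$$
\rho'_{11,11}=0,\qquad
\rho'_{10,01}=\langle u,v|X\rho X^\dagger|u,v\rangle>0 .
$$
Its partial transpose therefore has a negative $2\times2$ minor, as in the
criterion of Ref.~\cite{hz}. Entangled two qubit states are distillable
\cite{hhh}. Only the fully polarized state is annihilated by the raising
operator of every single spin, and this proves A.

We return to two spins and a general $r$. Given a point $\xi$, rotate it to the
poles and identify $|j,j-n\rangle$ with the Fock state $|n\rangle$, so that
$J_z=j-a^\dagger a$ and $J_+=\sqrt{2j-a^\dagger a}\,a$. The spin components
are set to zero for $n>2j$. Let $N$ be the total number operator of the two
modes and $\Pi$ the projector onto the spin space. For every polynomial $g$
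and integer $q\geq1$,
\begin{equation}
\hat g=\sum_{m<q}s^{-m/2}g_m+O\!\left(s^{-q/2}(N+1)^{q/2}\right), \label{hp}
\end{equation}
where $X=O(Y)$ means $\|X\psi\|\le C\|Y\psi\|$, uniformly in $\xi$ and $s$.
Here $g_m$ is a polynomial of degree at most $m$ in the mode operators, with
bounded coefficients. In particular $g_0=g(\xi)$, and $g_1$ is the quantized
differential of $g$. To verify (\ref{hp}), note that each monomial is a
weighted shift in the Fock basis. For $N\le\min j_k$ apply Taylor's formula to
the square roots. For larger $N$ every term is separately bounded by the
remainder. We write $r_1=\Lambda=\Lambda_A+\Lambda_B$, so that
$[\Lambda_k,\Lambda_k^\dagger]=\kappa_k(\xi)$.

For $\lambda>0$ define, on the whole phase space, the continuous function
$$
\cE_\lambda=\ln_+\left[\max(|\kappa_A|,|\kappa_B|)\,
\frac{1-e^{-\lambda\kappa}}{\kappa}\right].
$$
On $\Sigma$ it increases to $\cE$ as $\lambda\to\infty$.

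\textbf{B.} \emph{Let $\rho_s$ be any states with classical limit $\mu$ and
$\varepsilon=\limsup s\Tr\rho_sR^\dagger R<\infty$. Then, for every
$\lambda>0$,}
\begin{equation}
\liminf E_D(\rho_s)\ge\int\cE_\lambda\,d\mu-\lambda\varepsilon . \label{B}
\end{equation}
\emph{If $\varepsilon=0$, it follows that
$\liminf E_D(\rho_s)\ge\int_\Sigma\cE\,d\mu$. Both bounds also hold for any
states within $o(1/\ln s)$ of $\rho_s$ in trace norm.}

We first show that, for $\Gamma=\Lambda+\zeta$ with any constant $\zeta$, every
spin state obeys
\begin{equation}
I(\rho)\ge\cE_\lambda(\xi)-\lambda\Tr\rho\,\Gamma^\dagger\Gamma . \label{loc}
\end{equation}
The argument follows Holevo's bound on entropy gain \cite{holevo}. Both sides
are continuous in the coefficients of $\Lambda$, so we may assume
$\kappa\kappa_A\kappa_B\neq0$. Then $\Gamma/\sqrt{|\kappa|}$ is an annihilation
or a creation operator. In both cases $X=e^{-\lambda\Gamma^\dagger\Gamma}$ has
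the Weyl symbol
$$
\frac{2}{1+e^{-\lambda\kappa}}
\exp\left(-\frac2\kappa\tanh\frac{\lambda\kappa}{2}\,|\Gamma|^2\right).
$$
Integrating with $dq_Adp_A/2\pi=d^2\Gamma/\pi|\kappa_A|$ gives
$\Tr_AX=\chi\cdot1_B$, where $\chi=\kappa/[|\kappa_A|(1-e^{-\lambda\kappa})]$.
On the spin space, $Y=\Pi X\Pi$ satisfies $\Tr_AY\le\chi$. It also satisfies
$\ln Y\ge\Pi(\ln X)\Pi$, by the operator Jensen inequality. Monotonicity of
relative entropy under $\Tr_A$ now gives
$$
-S(\rho)+\lambda\Tr\rho\,\Gamma^\dagger\Gamma\ge\Tr\rho(\ln\rho-\ln Y)
\ge-S(\rho_B)-\ln\chi .
$$
Together with the same estimate for $A\leftrightarrow B$, this is (\ref{loc}).

Next we localize the state by a weak local measurement. On each sphere choose
a finite cubature formula with positive weights that is exact up to degree
$2j_k$. Let $w_\xi$ be the product weights, and put
$$
\theta_\xi=\frac{e^{-\beta N_\xi}}{\Tr e^{-\beta N_\xi}},\qquad
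K_\xi=(D_AD_B\,\theta_\xi)^{1/2},
$$
where $N_\xi$ is the number operator at $\xi$, restricted to the spin space.
By Schur's lemma, $\sum w_\xi K_\xi^2h(N_\xi)$ is the scalar
$\Tr\theta_\xi h(N_\xi)$ for every function $h$. Thus the product operators
$\sqrt{w_\xi}K_\xi$ form a local measurement. Its probabilities $p_\xi$ and
conditional states $\rho_\xi$ satisfy, for $\beta\le1$,
\begin{equation}
\sum p_\xi\Tr\rho_\xi(N_\xi+1)^m\le C\beta^{-m},\qquad m=1,2. \label{mom}
\end{equation}
Conjugation by $K_\xi$ multiplies $J_\pm$ by $e^{\pm\beta/2}$. So (\ref{hp})
gives, with $\Gamma_\xi=\Lambda+\sqrt s\,r(\xi)$,
$$
\sqrt s\,K_\xi RK_\xi^{-1}=\Gamma_\xi+O\!\left(\beta(N_\xi+1)^{1/2}\right)
+O\!\left(s^{-1/2}(N_\xi+1)\right).
$$
Apply this to $K_\xi\rho^{1/2}$. The triangle inequality for Hilbert--Schmidt
norms and (\ref{mom}) yield
$$
\Big(\sum p_\xi\Tr\rho_\xi\Gamma_\xi^\dagger\Gamma_\xi\Big)^{1/2}\le
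\left(s\Tr\rho R^\dagger R\right)^{1/2}+C\beta^{1/2}+Cs^{-1/2}\beta^{-1}.
$$
We take $\beta=s^{-1/3}$, so that the last two terms are $O(s^{-1/6})$. In the
same way,
$$
\Tr\rho\hat g=\sum p_\xi\Tr\rho_\xi K_\xi\hat gK_\xi^{-1}
=\sum p_\xi g(\xi)+O((s\beta)^{-1/2}).
$$
Hence the distribution $p_\xi$ converges weakly to $\mu$. Since
$E_D(\rho)\ge\sum p_\xi I(\rho_\xi)$, averaging (\ref{loc}) proves (\ref{B}).
Finally, if $\|\rho-\rho'\|_1=\delta$, then $\sum|p_\xi-p'_\xi|\le\delta$ and
$\sum p_\xi\|\rho_\xi-\rho'_\xi\|_1\le2\delta$. By continuity
$\sum p_\xi I(\rho_\xi)$ changes by $O(\delta\ln s+\sqrt\delta)$, which
completes the proof of B.

We come to the main result. A classical ensemble with probability density $f$
is represented by the separable state
\begin{equation}
\rho_s(0)=\int f(\xi)\,|\xi\rangle\langle\xi|\,d\xi , \label{init}
\end{equation}
where $|\xi\rangle$ is a product of spin coherent states.

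\textbf{C.} \emph{Let $f$ be Lipschitz, with compact support in $\mathcal B$.
Let $t_s/\ln s\to\infty$ and $t_s\le s^p$ for some fixed integer $p$. Then}
\begin{equation}
\lim_{s\to\infty}E_D(\rho_s(t_s))=\lim_{s\to\infty}E_R(\rho_s(t_s))
=\int\cE(\xi_\infty)f(\xi)\,d\xi . \label{C}
\end{equation}
\emph{Moreover, for every probability measure $\mu$ on $\Sigma$, there are
states with $\varepsilon=0$ and classical limit $\mu$ whose $E_D$ and $E_R$
tend to $\int\cE\,d\mu$. So B is optimal.}

The proof has four steps. All estimates are uniform for $\xi$ in a compact set
$Z\subset\mathcal B$. Constants may depend on a number $L$ chosen in the last
step, unless we say otherwise.

First we cut the ensemble into small pieces. Use $\theta_\xi$ with the fixed
value $\beta=\ln(1+1/L)$. For one spin, this state is the mixture of coherent
states with weight proportional to $(1+u/L)^{-2j-2}$, where
$u=\sin^2(\vartheta/2)$ and $\vartheta$ is the angle from $\xi$. This follows
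from
$$
\int_0^1\binom{2j}{n}\frac{u^n(1-u)^{2j-n}}{(1+u/L)^{2j+2}}\,du
=\frac{(1+1/L)^{-n-1}}{2j+1}.
$$
The mean of $u$ is $O(1/s)$ and $f$ is Lipschitz, so
\begin{equation}
\Big\|\rho_s(0)-\int f(\xi)\theta_\xi\,d\xi\Big\|_1=O(s^{-1/2}). \label{blob}
\end{equation}
Each $\theta_\xi$ is exponentially close to the thermal state with $L$ quanta
per mode.

Second, we follow one piece by the Gaussian method of Refs.~\cite{gauss}. Let
$r(t)=O(e^{-\gamma t})$ be the value of $r$ on the trajectory of $\xi$. Below
we decrease $\gamma>0$ when necessary. Pass to the frame $U_t$ in which spin
$k$ is rotated with angular velocity
$\boldsymbol\Omega_k=\mathbf l_k\times\dot{\mathbf l}_k/l_k^2$, so that the
trajectory stays at the poles. With $R_t=U_t^\dagger RU_t$, the generator
becomes exactly
$$
-is[H_t,\,\cdot\,]+\mathcal D\big[\sqrt s\,(R_t-r(t))\big],\qquad
H_t=U_t^\dagger\Big(i\bar r(t)R-ir(t)R^\dagger
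-\sum_k\boldsymbol\Omega_k\cdot\mathbf J_k/s\Big)U_t .
$$
By (\ref{flow}), the symbol of $H_t$ has zero differential at the poles. So
(\ref{hp}) leaves the leading equation
\begin{equation}
\dot\omega=-i[H_t^{(2)},\omega]+\mathcal D[\Lambda_t]\omega . \label{quad}
\end{equation}
Here $H^{(2)}_t$ is quadratic with coefficients $O(e^{-\gamma t})$, and
$\Lambda_t$ tends exponentially to $\sqrt\kappa\,c$, where
$\kappa=\kappa(\xi_\infty)$ and $[c,c^\dagger]=1$. Complete $c$ to a canonical
pair of modes $c,d$.

The solution of (\ref{quad}) with thermal initial value is a centered Gaussian
state. In the quadratures of $c$ and $d$, its covariance matrix obeys
$$
\dot V=A_tV+VA_t^T+B_t,\qquad A_t=-\kappa P_c+O(e^{-\gamma t}),\qquad
0\le B_t=\kappa P_c+O(e^{-\gamma t}),
$$
where $P_c,P_d$ project onto the two modes and the vacuum has $V=1/2$. By
Gronwall's inequality the propagator $\Phi(t,t')$ of $A_t$ is bounded. So is
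$V$, since $V-P_c/2$ solves the same equation with an integrable source. The
three blocks of the equation then show that $V$ converges exponentially to
$\frac12\oplus V_d$. Call the limiting state
$$
\omega_\xi=|0\rangle\langle0|_c\otimes\omega_d .
$$
We have $P_d\Phi(t,t_0)=P_d+O(e^{-\gamma t_0})$ for all $t\ge t_0$. Fix a large
$t_0$; then $\Phi(t_0,0)$ has a bounded inverse. Since
$V(t)\ge\Phi(t,0)V(0)\Phi(t,0)^T$, we obtain
\begin{equation}
V_d\ge c_0L ,\label{wide}
\end{equation}
with $c_0>0$ independent of $L$.

All moments of $N$ in $\omega(t)$ are bounded. By (\ref{hp}) and
$\|X\omega\|_1\le\|X\omega^{1/2}\|_2$, the exact generator and the generator
(\ref{quad}) differ on $\omega(t)$ by $O(s^{-1/2})$ in trace norm. The exact
evolution is a contraction, so Duhamel's formula bounds the error at time $t$
by $C(1+t)s^{-1/2}$. By Wick's theorem the means of
$\Lambda_t^\dagger\Lambda_t$ and of its square are exponentially small, and
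hence $\|\dot\omega\|_1\le Ce^{-\gamma t}$. Also
$\|U_t-U_\infty\|\le Cse^{-\gamma t}$. At $t_1=(2/\gamma)\ln s$ we thus have,
in the frame $U_\infty$,
\begin{equation}
\|e^{t_1\mathcal L}\theta_\xi-\omega_\xi\|_1=O(s^{-1/2}\ln s). \label{t1}
\end{equation}

Third, we show that the state then stops changing, using a version of the
quasimode construction \cite{bu}. Expand $R$ at $\xi_\infty$, where $r_0=0$ and
$r_1=\Lambda$ has the right inverse
$Q=\Lambda^\dagger(\Lambda\Lambda^\dagger)^{-1}$. Put
$$
W_0=1,\qquad W_m=-Q\sum_{i=1}^mr_{i+1}W_{m-i},\qquad
W=\sum_{m<q}s^{-m/2}W_m .
$$
The operator $Q$ is a bounded weighted shift in the Fock basis of $c,d$, so
every $W_m\omega_\xi^{1/2}$ has bounded moments of $N$. Since
$\Lambda\omega_\xi^{1/2}=0$, all orders below $s^{-q/2}$ cancel in
$\sqrt s\,RW\omega_\xi^{1/2}$. The normalized spin state
$\tau_\xi\propto\Pi W\omega_\xi W^\dagger\Pi$ therefore satisfies
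\begin{equation}
\|\tau_\xi-\omega_\xi\|_1=O(s^{-1/2}),\qquad
s\Tr\tau_\xi R^\dagger R=O(s^{-q}). \label{quasi}
\end{equation}
Consequently
$\|\mathcal L\tau_\xi\|_1\le4s\|R\|(\Tr\tau_\xi R^\dagger R)^{1/2}
=O(s^{(1-q)/2})$. Take $q=2p+2$. Equations (\ref{blob}), (\ref{t1}) and
(\ref{quasi}) give
\begin{equation}
\|\rho_s(t)-\tau\|_1=O(s^{-1/2}\ln s),\qquad
\tau=\int f(\xi)\tau_\xi\,d\xi, \label{close}
\end{equation}
for all $t_1\le t\le s^p$. The states $\tau$ have $\varepsilon=0$. Their
classical limit is the image of $f\,d\xi$ under $\xi\mapsto\xi_\infty$. So B
gives the lower bound in (\ref{C}).

Fourth, we compare $\omega_\xi$ with a separable state, as is done for the pure
loss channel in Ref.~\cite{plob}. Fix $\eta>0$, and define $\nu$ at
$\xi_\infty$ by
$$
\nu+\tfrac12=\frac{|\kappa_A|+|\kappa_B|}{2\kappa},
\qquad\text{so that}\qquad \cE=\ln(1+\nu).
$$
If $\kappa_A\kappa_B\ne0$, let $\sigma_0$ be the product of the ground states
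of $\Lambda_A^\dagger\Lambda_A$ and $\Lambda_B^\dagger\Lambda_B$. In it
$\langle\Lambda_k^2\rangle=0$ and
$\langle\Lambda_k\Lambda_k^\dagger+\Lambda_k^\dagger\Lambda_k\rangle
=|\kappa_k|$, so the $c$ block of its covariance is $\nu+\frac12$. If some
$\kappa_k=0$, then $\Lambda_k$ is a multiple of one quadrature, and we squeeze
that quadrature instead. In all cases we get a centered product Gaussian state
$\sigma_0$ whose $c$ block is less than $\nu+\frac12+\frac\eta2$. This
condition is open in $\Lambda$. By compactness, finitely many states
$\sigma_0$, independent of $L$, suffice for all $\xi\in Z$.

Let $\sigma$ be the product of $\omega_d$ with the thermal state of $c$ having
$\nu+\eta$ quanta. The difference $V_\sigma-V_{\sigma_0}$ has $c$ block at
least $\eta/2$. Its off-diagonal block is bounded independently of $L$, and by
(\ref{wide}) its $d$ block tends to infinity with $L$. We fix $L$ so large that
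this difference is positive. Then $\sigma$ is a mixture of displacements of
$\sigma_0$, and hence is separable. The vacuum has weight $1/(1+\nu+\eta)$ in
the thermal state, so
$$
\omega_\xi\le(1+\nu+\eta)\,\sigma .
$$
Compression by the product projector $\Pi$ preserves this inequality and
separability. By operator monotonicity of the logarithm, the normalized state
$\Pi\omega_\xi\Pi$ has $E_R\le\ln(1+\nu+\eta)+o(1)$. Continuity gives
\begin{equation}
E_R(\tau_\xi)\le\cE(\xi_\infty)+\eta+o(1). \label{up}
\end{equation}
Convexity, (\ref{close}) and continuity now give the upper bound in (\ref{C}),
since $\eta$ is arbitrary.

For the last assertion of C, let $\mu$ have compact support in $\Sigma$, and
apply (\ref{quasi}) and (\ref{up}) to $\int\tau_\xi\,d\mu(\xi)$. A diagonal
sequence, with $\eta\to0$ and compact sets exhausting $\Sigma$, treats every
$\mu$. This proves C.

Statement B also applies to exact stationary states of the general model.
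Suppose $\Sigma$ is nonempty and the stationary state of (\ref{lind}) is
unique. If $R$ has a kernel, then $R\rho=0$. Otherwise
$\rho\propto(R^\dagger R)^{-1}$, as substitution shows. In that case
$\Tr\rho R^\dagger R$ is at most $D_AD_B$ times the least eigenvalue of
$R^\dagger R$, which by (\ref{quasi}) is smaller than any power of $1/s$. In
both cases $\varepsilon=0$.

For Vol's model we can take $t\to\infty$ first and drop the condition on the
support.

\textbf{D.} \emph{Let $r=l_z-il_y$, and let $f$ be any Lipschitz probability
density. Then (\ref{C}) holds for the stationary states $\rho_s(\infty)$, with
$\cE$ given by (\ref{EVol}). For the maximally mixed initial state and
$x=l_B/l_A\le1$, the limit equals}
\begin{equation}
\frac{1-x}{4x}\big[(1+x)\ln(1+x)+(1-x)\ln(1-x)\big]. \label{two}
\end{equation}
\emph{For $2n$ qubits starting from the maximally mixed state, the stationary
$E_D$ and $E_R$ between the two halves tend, as $n\to\infty$, to}
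\begin{equation}
\frac{2G}{\pi}-\frac14-\frac{\ln2}{4}-\frac{\ln 2}{2\pi}\approx0.0495,
\label{cat}
\end{equation}
\emph{where $G$ is Catalan's constant.}

The nonzero eigenvalues of $R^\dagger R$ are now at least $s^{-2}$. By
(\ref{quasi}), $\tau$ is within $O(s^{-1/2})$ of an exactly stationary state.
So (\ref{close}) and (\ref{C}) hold at $t=\infty$ when $f$ has compact support
in $\mathcal B$. For other $f$ we need a rough bound at finite size. If
$f\le M$ and $j_A\ge j_B$, then $\rho=\rho_s(\infty)$ satisfies
\begin{equation}
E_R(\rho)\le2+\ln(8M^2D_A/D_B). \label{rough}
\end{equation}

To see this, put $D=D_AD_B$. The initial state is at most $M/D$, and the
identity operator relaxes to $\sum_J(2J+1)|J,J\rangle\langle J,J|$. Hence
$\rho\le2M/D_B$ and $S(\rho)\ge\ln(D_B/2M)$. Next put $m_k=j_k+1$,
$m=m_A+m_B$ and $\mathbf v=\sum_km_k\mathbf l_k/l_k$. Under $d\xi$, the vector
$\mathbf v$ has density $1/(8\pi m_Am_B|\mathbf v|)$ on the shell
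$m_A-m_B\le|\mathbf v|\le m$. Therefore
$$
\int\frac{d\xi}{|\mathbf v|}=\frac1{m_A},\qquad \int h\,d\xi\le1
\quad\text{for}\quad
h=\frac{4m_Am_B}{m^2}\,|\mathbf v|\,e^{-(v_y^2+v_z^2)/m}.
$$
We compare $\rho$ with the separable operator
$\int h|\xi\rangle\langle\xi|d\xi$. The operator Jensen inequality gives the
Berezin--Lieb type bound $E_R(\rho)\le-S(\rho)+\langle\ln(D/h)\rangle$, where
the average is over the density $D\langle\xi|\rho|\xi\rangle$.

The operator $\int|\mathbf v|^{-1}|\xi\rangle\langle\xi|d\xi$ is rotation
invariant, hence conserved, so $\langle|\mathbf v|^{-1}\rangle\le M/m_A$. For
one spin, the upper symbols of $J_\alpha$ and $J_\alpha^2$ are $(j+1)n_\alpha$
and $(j+1)(j+\frac32)n_\alpha^2-\frac12(j+1)$, with $\mathbf n$ the unit vector
\cite{lieb}. They give
$$
\langle v_y^2+v_z^2\rangle\le\Tr\rho(J_y^2+J_z^2)+m\le2m,
$$
because $J_y^2+J_z^2=J$ on the kernel of $R$. Using $D\le4m_Am_B$ and
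$m^2/m_A\le4D_A$, we get $\langle\ln(D/h)\rangle\le2+\ln(4MD_A)$. This proves
(\ref{rough}).

Since $\mathcal B$ is open and has full measure, a smooth cutoff gives
$f=(1-\delta)f_1+\delta f_2$ with $\delta$ arbitrarily small. Here $f_1$ has
compact support in $\mathcal B$, and $f_2\le\|f\|_\infty/\delta$. By convexity
and (\ref{rough}), the second part contributes $O(\delta\ln(1/\delta))$ to
$E_R$, uniformly in $s$. Letting $\delta\to0$ gives the upper bound. It also
shows that the classical limit of $\rho_s(\infty)$ is the image of $f\,d\xi$,
so B gives the lower bound. For $f=1$, the quantity $l^2$ is uniform on
$[(l_A-l_B)^2,(l_A+l_B)^2]$, and integrating (\ref{EVol}) gives (\ref{two}).

For $2n$ qubits, the stationary state is a direct sum over the locally
measurable total spins $j_A,j_B$ of the two halves. Each block is the two spin
state just considered, tensored with maximally mixed multiplicity spaces. So
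$E_D$ and $E_R$ lie between the block averages of $E_D$ and of $E_R$. The
spins are independent, with probabilities
$$
2^{-n}(2j+1)\left[\binom n{n/2+j}-\binom n{n/2+j+1}\right].
$$
Take $s=\sqrt n$. By Stirling's formula, the histogram of $j_k/s$ converges
pointwise and in $L^1$ to the density of the length of an isotropic Gaussian
vector $\mathbf l_k$. Denoting the block average by $\mathbb E$, we have
$$
\mathbb E\,(D_A/D_B)\le\sqrt{3n+1}\;2^{-n}\binom n{\lfloor n/2\rfloor}=O(1),
$$
and likewise with $A$ and $B$ exchanged. So (\ref{rough}) gives uniform
integrability, and the limit is the Gaussian average of (\ref{EVol}). The
vectors $\mathbf l_A\pm\mathbf l_B$ are independent and identically
distributed. Hence $y=(l_A^2-l_B^2)/l^2$ is a standard normal variable divided
by an independent $\chi_3$ variable, and has density $(2/\pi)(1+y^2)^{-2}$.
Integrating by parts and putting $u=1/y$, we find
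$$
\frac4\pi\int_1^\infty\ln\frac{1+y}{2}\,\frac{dy}{(1+y^2)^2}
=\frac2\pi\int_0^1\left(\frac{\arctan u}{u}-\frac1{1+u^2}\right)
\frac{du}{1+u}.
$$
The two integrals on the right are $G-\frac\pi8\ln2$ and
$\frac\pi8+\frac14\ln2$. This gives (\ref{cat}) and proves D.

To conclude, the relationship suggested in Ref.~\cite{vol} holds with a
correction: it is synchronization \emph{with reversed orientation} that forces
entanglement in the classical limit. For two equal spins in Vol's model the
limit (\ref{two}) is zero, although by A the stationary state is distillable at
every finite size. Formula (\ref{E}) connects three known facts: partial
transposition is a reflection of phase space \cite{simon}, oppositely oriented
ensembles can be entangled by dissipation \cite{krauter}, and a pure loss
channel of transmissivity $T$ has two-way capacity $-\ln(1-T)$ \cite{plob}. The
area ratio of the synchronization map plays the role of $T$. For a general $r$
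we have found the exact value up to times of any power of $s$, but only a lower
bound at strictly infinite time. That value, and the case of several jump
operators, remain open.

\end{document}
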